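\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bra}[1]{\left[#1\right]}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pn}[1]{\left\lceil#1\right\rceil}
\newcommand{\such}{\ | \ }
\newcommand{\dfn}{\, := \,}
\newcommand{\Natural}{\mathbb N}
\newcommand{\prob}{\mathbb P}
\newcommand{\qprob}{\mathbb Q}
\newcommand{\expec}{\mathbb E}
\newcommand{\indic}{\mathbb I}
\newcommand{\ud}{\mathrm d}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\lz}{\mathbb L^0}
\newcommand{\lzp}{\mathbb L^0_+}
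\newcommand{\lo}{\mathbb L^1}
\newcommand{\C}{\mathcal C}
\newcommand{\oC}{\overline{\mathcal C}}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\Cmax}{\mathcal C^{\mathsf{max}}}
\newcommand{\Cnum}{\mathcal C^{\mathsf{num}}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Kto}{\xrightarrow{\,\mathsf K\,}}
\newcommand{\num}{num\'eraire}

\begin{document}

\title[Absolute retracts and fixed points in $\lzp$]{Absolute retracts and fixed points in convex sets of nonnegative random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under convergence in probability, a convex and bounded set of nonnegative random variables is in general neither locally convex nor compact. We show that it nevertheless supports extension and fixed point theorems. Every such set is an absolute retract. If the set is max-closed and has a strictly positive element, its maximal elements also form an absolute retract, in which the \num s are homotopy dense. If the set is closed, every self-map that is continuous for convergence in the sense of Koml\'os has a fixed point. The last result assumes no compactness. For sets of nonnegative random variables, it contains both the Schauder--Tychonoff theorem for weakly compact sets and Cauty's theorem for sets that are compact in probability.
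\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}

Attainable payoffs, state-price densities and feasible allocations typically form convex, closed and bounded subsets of $\lzp$, the cone of nonnegative random variables with the topology of convergence in probability. Although the Hahn--Banach theorem is unavailable in $\lz$, much of convex analysis has been rebuilt on such sets. Their closed convex subsets have the finite intersection property of compact sets \cite{BL, Zit}, and there are a bipolar theorem \cite{BS} and a minimax theorem \cite{Zit}. Kardaras \cite{Kar15} added a theorem of Bishop--Phelps type: \num s, which play the part of support points, are dense among the maximal elements.

These results are designed for concave optimisation. Problems of equilibrium, in which the data depend on the solution, call for other tools: an extension theorem, information on the topology of the efficient outcomes, and a fixed point theorem. The classical versions of these tools rest on two hypotheses, both of which fail here.
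\begin{itemize}
\item \emph{Local convexity.} A convex, solid and bounded subset of $\lzp$ is locally convex only if it is uniformly integrable under an equivalent probability \cite{Kar14}; see also \cite{GLX}. Without local convexity, Dugundji's extension theorem \cite{Dug} can fail \cite{Cau94}. For Roberts' compact convex set without extreme points \cite{Rob}, it was obtained by an argument fitted to the construction \cite{NSA}.
\item \emph{Compactness.} By the work of Cauty \cite{Cau01, Cau05}, Schauder's theorem does not need local convexity. It does need compactness, which already fails for the budget set $\set{f \in \lzp \such \expec[f] \leq 1}$ over a non-atomic space. The substitutes known to us for sets closed in measure impose convexity on the problem itself, as do the Knaster--Kuratowski--Mazurkiewicz theorem of \cite{Zit} and the results on affine maps in \cite{DBJ}.
\end{itemize}

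This paper provides all three tools, assuming neither hypothesis. Theorem \ref{thm: AR} states that every convex and bounded $\C \subseteq \lzp$ is an absolute retract. It follows that a closed and separable such set is homeomorphic to a finite-dimensional cube, to the Hilbert cube, or to $\ell^2$. Theorem \ref{thm: frontier} states, under the hypotheses of \cite{Kar15}, that the maximal elements of $\C$ form an absolute retract and can be deformed instantly into the \num s. This strengthens the density theorem of \cite{Kar15}.

The main result, Theorem \ref{thm: main}, is a fixed point theorem. By the theorem of Koml\'os \cite{Kom}, every sequence in a convex, closed and bounded $\C \subseteq \lzp$ has a subsequence whose arithmetic means converge, along with those of all further subsequences. We prove that every self-map of $\C$ which respects this convergence has a fixed point. The convergence in question need not be compatible with any Hausdorff topology (Example \ref{exa: double}), so the result is not a classical theorem applied in a different topology. Indeed, the usual finite-dimensional approximation only produces a point lying \emph{above} its image. Doob's maximal inequality shows that it does so for a finer order, which every admissible map preserves, and a monotone iteration then reaches a fixed point. For correspondences we obtain a fixed point up to free disposal, under a one-sided hypothesis of Fatou type. An exact fixed point theorem for general correspondences is not proved here; see Remark \ref{rem: open}.

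\smallskip

Section \ref{sec: AR} deals with the extension of continuous maps, Section \ref{sec: max} with maximal elements and \num s, and Section \ref{sec: FP} with fixed points.

\subsection*{Preliminaries}

We fix a probability space $(\Omega, \F, \prob)$ and identify random variables that agree almost surely. For $f \in \lz$, put $\pn{f} \dfn \expec[1 \wedge |f|]$ and $\norm{f} \dfn \expec[|f|]$. Then $\pn{f+g} \leq \pn{f} + \pn{g}$, $\pn{f} \leq \norm{f}$, and $\pn{\alpha f} \leq \pn{f}$ for $|\alpha| \leq 1$. The complete metric $\pn{f-g}$ induces convergence in probability, to which topological terms refer unless we say otherwise. The closure of $\C$ is $\oC$, and $\C$ is \textsl{bounded} if $\sup_{f \in \C} \prob[|f| > \ell] \to 0$ as $\ell \to \infty$.

Following Balder \cite{Bal90}, we say that $(f_n)$ \textsl{K-converges} to $f$, and write $f_n \Kto f$, if the arithmetic means of every subsequence of $(f_n)$ converge to $f$ almost surely. Almost sure convergence implies K-convergence. K-limits are inherited by subsequences, and they respect linear operations and inequalities. All these notions are unchanged if $\prob$ is replaced by an equivalent probability $\qprob \sim \prob$.

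Two known facts about a convex and bounded set $\C \subseteq \lzp$ will be used.
\begin{enumerate}
\item[(F1)] There is $\qprob \sim \prob$ with $\sup_{f \in \C} \expec_\qprob[f] < \infty$; see \cite[Lemma 2.3]{BS}.
\item[(F2)] Every sequence in $\C$ has a subsequence that K-converges to an element of $\oC$. Given (F1), this is the theorem of Koml\'os \cite{Kom}.
\end{enumerate}

\section{Extension of Continuous Maps} \label{sec: AR}

\begin{defn}
A non-empty metrisable space $M$ is an \textsl{absolute retract} if, for every metric space $Y$ and every closed $A \subseteq Y$, each continuous map $A \to M$ has a continuous extension $Y \to M$.
\end{defn}

An average of many random variables, each close to $g$ in probability, may be far from $g$. This is what obstructs Dugundji's proof in $\lz$. The next result shows that the obstruction disappears if the required closeness is allowed to depend on the point being averaged.

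\begin{lem} \label{lem: radius}
Let $\C \subseteq \lo(\prob)$ and $\epsilon > 0$. There is a function $r : \C \to (0, \infty)$ with the following property. If $f_1, \ldots, f_k \in \C$ and $g \in \lz$ satisfy $\pn{f_i - g} < r(f_i)$ for all $i$, then $\pn{h - g} \leq 3 \epsilon$ for every $h \in \conv \set{f_1, \ldots, f_k}$.
\end{lem}

\begin{proof}
Partition $\C$ into the sets $\C_j \dfn \set{f \in \C \such (j-1) \epsilon \leq \norm{f} < j \epsilon}$, $j \in \Natural$. Suppose that a sequence $(f_n)$ in $\C_j$ converges to $f \in \C_j$. Since $\big| |f_n| - |f_n - f| \big| \leq |f|$, dominated convergence gives $\norm{f_n} - \norm{f_n - f} \to \norm{f}$, and so $\limsup_n \norm{f_n - f} \leq \epsilon$. For each $f \in \C_j$ we may therefore choose $0 < r(f) \leq 2^{-j} \epsilon$ such that
\begin{equation} \label{eq: radius}
f' \in \C_j \text{ and } \pn{f' - f} < 2 r(f) \quad \Longrightarrow \quad \norm{f' - f} < 2 \epsilon.
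\end{equation}

Let $f_1, \ldots, f_k$ and $g$ be as in the statement, and let $h = \sum_i \alpha_i f_i$ be a convex combination. For each $j$ such that $\C_j$ contains some $f_i$, let $f^j$ be one of these $f_i$ with the largest value of $r$, and let $w_j$ be the sum of the weights of the $f_i$ in $\C_j$. If $f_i \in \C_j$, then $\pn{f_i - f^j} < 2 r(f^j)$. By \eqref{eq: radius}, $h' \dfn \sum_j w_j f^j$ satisfies $\norm{h - h'} \leq 2 \epsilon$. Finally, $\pn{h' - g} \leq \sum_j \pn{f^j - g} \leq \sum_j 2^{-j} \epsilon \leq \epsilon$.
\end{proof}

The partition by level sets of the norm is a device from the theory of Kadec norms and $\sigma$-fragmentability \cite{JNR}. Its role here is to leave only one error in probability for each level, and these errors can be made summable.

\begin{thm} \label{thm: AR}
Let $\C \subseteq \lz$ be non-empty, convex, and contained in $\lo(\qprob)$ for some $\qprob \sim \prob$. Then $\C$, with the topology of convergence in probability, is an absolute retract. In particular, this holds for every non-empty, convex and bounded $\C \subseteq \lzp$.
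\end{thm}

\begin{proof}
The last claim follows from the first and (F1). For the first, we may assume that $\qprob = \prob$. Let $A \neq \emptyset$ be closed in a metric space $(Y, \varrho)$, and let $\phi : A \to \C$ be continuous.

Fix $n \in \Natural$, and take $r$ from Lemma \ref{lem: radius} with $\epsilon = 1/(3n)$. The sets
\[
(Y \setminus A) \cup \set{a \in A \such \pn{\phi(a) - f} < r(f)}, \qquad f \in \C,
\]
form an open cover of $Y$. If $(\theta_f)_{f \in \C}$ is a locally finite partition of unity subordinate to it, then $\psi_n \dfn \sum_f \theta_f f$ is a continuous map $Y \to \C$, and $\pn{\psi_n(a) - \phi(a)} \leq 1/n$ for all $a \in A$. Put $\psi_0 \dfn \psi_1$.

We glue these maps in the standard way, using at most two at a time. Let $W_n$ be the set of $y \in Y$ for which there is $a \in A$ with $\varrho(y,a) < 1/n$ and $\pn{\psi_n(y) - \phi(a)} < 2/n$. It is open and contains $A$. Put $V_0 \dfn Y$, and choose open sets $V_n \supseteq A$ with $\overline{V_n} \subseteq V_{n-1} \cap W_n$ for $n \geq 1$. As $\bigcap_n V_n = A$, each point of $Y \setminus A$ lies in at least one, and at most two, of the open sets $V_n \setminus \overline{V_{n+2}}$, $n \geq 0$. Take a locally finite partition of unity $(w_n)$ on $Y \setminus A$ subordinate to these sets. Define $\psi \dfn \phi$ on $A$ and $\psi \dfn \sum_n w_n \psi_n$ on $Y \setminus A$.

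It remains to consider a sequence $(y_k)$ in $Y \setminus A$ converging to some $a \in A$. Suppose that $w_{n_k}(y_k) > 0$ for all $k$. Then $n_k \to \infty$, since every $V_n$ is a neighbourhood of $a$. From $y_k \in W_{n_k}$ and the continuity of $\phi$, we get $\psi_{n_k}(y_k) \to \phi(a)$. As $\psi(y_k)$ is a convex combination of at most two such terms, $\psi(y_k) \to \phi(a)$.
\end{proof}

Dobrowolski and Toru\'nczyk \cite{DT79, DT81} proved the following. Let $M$ be an infinite-dimensional closed convex subset of a separable complete metric linear space, and suppose that $M$ is an absolute retract. Then $M$ is homeomorphic to $[0,1]^\Natural$ if it is compact, and to $\ell^2$ if it is not locally compact. This leads to a complete topological classification.

\begin{cor} \label{cor: class}
Let $\C \subseteq \lzp$ be non-empty, convex, closed and bounded. Then $\C$ is a retract of $\lz$. If $\C$ is separable, it is homeomorphic to $[0,1]^n$ for some $n \geq 0$, to $[0,1]^\Natural$, or to $\ell^2$. The last case occurs exactly when $\C$ is not compact.
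\end{cor}

\begin{proof}
For the first claim, extend the identity of $\C$ to $\lz$. If $\C$ is finite-dimensional, it is compact and homeomorphic to a cube. In general, boundedness implies that each neighbourhood of $f \in \C$ in $\C$ contains the closed set $f + t(\C - f)$ for small $t > 0$. Hence $\C$ is locally compact only if it is compact, and the quoted theorem applies.
\end{proof}

\section{Maximal Elements and Num\'eraires} \label{sec: max}

\subsection{Stability of maximal elements}

We recall the terminology of \cite{Kar15}. The set of maximal elements of $\C \subseteq \lzp$, for the almost sure order, is $\Cmax$. The set $\C$ is \textsl{max-closed} if it contains all maximal elements of $\oC$. If $\C$ is also bounded, then $\C$ and $\oC$ have the same maximal elements \cite[Lemma 1.3]{Kar15}. A strictly positive $g \in \C$ is a \textsl{\num} if there is $\qprob \sim \prob$ with $\expec_\qprob[f/g] \leq 1$ for all $f \in \C$. Num\'eraires form a subset $\Cnum$ of $\Cmax$.

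Throughout this section, $\C \subseteq \lzp$ is convex, max-closed and bounded, and has a strictly positive element. The next lemma is a variant of \cite[Proposition 1.10]{Kar15}.

\begin{lem} \label{lem: stable}
If $g \in \Cmax$ and $(h_n)$ is a sequence in $\C$ with $(g - h_n)_+ \to 0$, then $h_n \to g$.
\end{lem}

\begin{proof}
Otherwise, after passing to a subsequence, we may assume that $\pn{(h_n - g)_+} \geq \delta > 0$ for all $n$, that $(g - h_n)_+ \to 0$ almost surely, and that $h_n \Kto h \in \oC$. Then $(h_n - g)_+ \Kto h - g$, so $h \geq g$. The concavity of $x \mapsto 1 \wedge x$ gives $\pn{h - g} \geq \delta$. This contradicts the maximality of $g$ in $\oC$.
\end{proof}

\subsection{A continuous family of \num s}

For $f \in \C$ and $t \in (0,1]$, consider the random utility function
\[
U_{f,t}(x) \dfn - \left( \frac{(f - x)_+}{1 + f} \right)^2 - t \exp(- \sqrt{x}), \qquad x \geq 0.
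\]
It takes values in $[-2, 0]$, is strictly increasing and strictly concave, and is continuously differentiable on $(0, \infty)$ with $U'_{f,t}(0+) = \infty$.

\begin{prop} \label{prop: R}
For $f \in \C$ and $t \in (0,1]$, the functional $h \mapsto \expec[U_{f,t}(h)]$ has a unique maximiser $R(f,t)$ over $\C$. The map $R : \C \times (0,1] \to \C$ is continuous and takes values in $\Cnum$. If $f_n \to g \in \Cmax$ and $t_n \to 0$, then $R(f_n, t_n) \to g$.
\end{prop}

\begin{proof}
Write $U = U_{f,t}$. The continuous function
\[
\kappa(x,y) \dfn \tfrac12 \exp(-\sqrt{x}) + \tfrac12 \exp(-\sqrt{y}) - \exp \big( -\sqrt{(x+y)/2} \, \big)
\]
is nonnegative and vanishes only when $x = y$. If $(h_n)$ is a maximising sequence, comparison with the midpoints $(h_n + h_m)/2$ shows that $\expec[\kappa(h_n, h_m)] \to 0$ as $n, m \to \infty$. Since $\C$ is bounded, $(h_n)$ is a Cauchy sequence. By bounded convergence, its limit $g$ is a maximiser over $\oC$. As $U$ is strictly increasing, $g$ is maximal in $\oC$, and hence belongs to $\C$. Interlacing two maximising sequences shows that all of them converge to $g$. In particular, the maximiser is unique.

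That $g$ is a \num\ follows from the first-order argument of \cite[\S 2.2]{Kar15}, which is short in this case. Let $h \in \C$. The quotient $\big( U(g + s(h - g)) - U(g) \big)/s$ is at least $-2$, has nonpositive expectation, and increases as $s \downarrow 0$. Its limit is $U'(g)(h - g)$ on $\set{g > 0}$ and $\infty$ on $\set{g = 0 < h}$. Taking $h$ strictly positive, we see by monotone convergence that $g > 0$. Concavity gives $0 < g U'(g) \leq 2$, and so $\expec[U'(g) h] \leq \expec[U'(g) g] < \infty$ for all $h \in \C$. The required probability has density proportional to $g U'(g)$.

For each $y \geq 0$, the function $x \mapsto (x - y)_+/(1+x)$ on $[0, \infty)$ is $1$-Lipschitz, with values in $[0,1]$. Consequently,
\[
\sup_{h \in \C} \big| \expec[U_{f',t'}(h)] - \expec[U_{f,t}(h)] \big| \leq 2 \pn{f' - f} + |t' - t|.
\]
If $f_n \to f$ and $t_n \to t > 0$, it follows that $(R(f_n, t_n))$ is a maximising sequence for $U_{f,t}$. It therefore converges to $R(f,t)$.

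Finally, let $f_n \to g \in \Cmax$ and $t_n \to 0$, and put $h_n \dfn R(f_n, t_n)$. Then $\expec[U_{f_n,t_n}(h_n)] \geq \expec[U_{f_n,t_n}(f_n)] \geq -t_n$, so that $(f_n - h_n)_+/(1 + f_n) \to 0$. Thus $(g - h_n)_+ \to 0$, and Lemma \ref{lem: stable} applies.
\end{proof}

\subsection{The topology of the maximal elements}

\begin{thm} \label{thm: frontier}
Let $\C \subseteq \lzp$ be convex, max-closed and bounded, with a strictly positive element. Let $A$ be a closed subset of a metric space $Y$. Every continuous map $\phi : A \to \Cmax$ has a continuous extension $\psi : Y \to \Cmax$ with $\psi(Y \setminus A) \subseteq \Cnum$. Consequently:
\begin{enumerate}
\item every set $M$ with $\Cnum \subseteq M \subseteq \Cmax$ is an absolute retract, and in particular is contractible and locally contractible;
\item $\Cnum$ is homotopy dense in $\Cmax$: there is a continuous $H : \Cmax \times [0,1] \to \Cmax$ with $H(g,0) = g$ and $H(g,t) \in \Cnum$ for all $g \in \Cmax$ and $t > 0$.
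\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $A \neq \emptyset$. By Theorem \ref{thm: AR}, $\phi$ has a continuous extension $\widetilde{\phi} : Y \to \C$. Put $\psi \dfn \phi$ on $A$, and $\psi(y) \dfn R \big( \widetilde{\phi}(y), 1 \wedge \mathsf{dist}(y, A) \big)$ for $y \notin A$. Proposition \ref{prop: R} shows that $\psi$ has the stated properties. Statement (1) is immediate. Statement (2) is the case $Y = \Cmax \times [0,1]$, $A = \Cmax \times \set{0}$.
\end{proof}

\begin{rem}
Statement (2) contains \cite[Theorem 3.1]{Kar15}. When $\Omega$ is finite and $\C$ is closed, the density of $\Cnum$ goes back to Arrow, Barankin and Blackwell \cite{ABB}, and the contractibility of $\Cmax$ to Peleg \cite{Pel}. For ordinary support points in Banach spaces, connectedness was derived from a parametric Bishop--Phelps theorem in \cite{DV}. Theorem \ref{thm: frontier} has no general counterpart for norm topologies: a weakly compact convex subset of $\ell^2$ can have an isolated maximal element that is not supported by any strictly positive functional \cite{DDM}.
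\end{rem}

\section{Fixed Points} \label{sec: FP}

In this section, $\C \subseteq \lzp$ is non-empty, convex, closed and bounded. Continuity in probability does not suffice for a fixed point theorem unless $\C$ is compact. Indeed, a non-compact $\C$ has a separable, non-compact, closed convex subset. By Corollary \ref{cor: class}, this subset is a retract of $\C$ and is homeomorphic to $\ell^2$, so $\C$ has a continuous self-map without fixed points. As in the Schauder--Tychonoff theorem, continuity must be matched to the available compactness, which here is (F2).

\subsection{Continuity in the sense of Koml\'os}

\begin{defn}
A map $F : \C \to \C$ is \textsl{K-continuous} if $f_n \Kto f$ and $F(f_n) \Kto g$ imply $g = F(f)$. A correspondence $\Phi$ from $\C$ to $\C$ has the \textsl{Fatou property} if, whenever $f_n \Kto f$, $g_n \in \Phi(f_n)$ and $g_n \Kto g$, there is $g' \in \Phi(f)$ with $g' \leq g$.
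\end{defn}

By (F2), $F$ is K-continuous exactly when $f_n \Kto f$ implies that $F(f_n) \Kto F(f)$ along some subsequence. In particular, K-continuous maps are stable under composition.

\begin{exa} \label{exa: maps}
If $\C$ is uniformly integrable under some $\qprob \sim \prob$, then K-continuity is the same as weak sequential continuity in $\lo(\qprob)$. If $\C$ is compact, then K-continuity is the same as continuity. On any $\C$, continuous affine maps are K-continuous.

The Fatou property is much less demanding. For instance, let $k_1$ and $k_2$ be nonnegative continuous convex functions on $[0, \infty)$, and let $\G \subseteq \F$ be a $\sigma$-field. By Fatou's lemma, $f \mapsto \expec[k_1(f)] \, \expec[k_2(f) \,|\, \G]$ has the Fatou property whenever it maps $\C$ to $\C$.
\end{exa}

\begin{exa} \label{exa: double}
Let $\prob$ be Lebesgue measure on $(0,1)$, and let $\C = \set{f \in \lzp \such \expec[f] \leq 1}$. Put $f_{n,k} \dfn n \indic_{A_{n,k}}$, where $A_{n,k}$ is the set of $\omega$ for which the fractional part of $k \omega$ is less than $1/n$. For fixed $n$, the sequence $(f_{n,k})_k$ converges weakly to $1$, and so has a subsequence that K-converges to $1$. On the other hand, every diagonal sequence $(f_{n,k_n})_n$ converges to $0$ in probability, and so has a subsequence that K-converges to $0$. Thus $0$ and $1$ have no disjoint neighbourhoods in any topology for which all K-convergent sequences converge to their K-limits.
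\end{exa}

\subsection{The main result}

\begin{thm} \label{thm: main}
Let $\C \subseteq \lzp$ be non-empty, convex, closed and bounded.
\begin{enumerate}
\item Every K-continuous map $F : \C \to \C$ has a fixed point.
\item Let $\Phi$ be a correspondence from $\C$ to $\C$ with non-empty convex values and the Fatou property. Then there are $f \in \C$ and $g \in \Phi(f)$ with $g \leq f$. In particular, if the values of $\Phi$ are contained in $\Cmax$, then $f \in \Phi(f)$.
\end{enumerate}
\end{thm}

By Example \ref{exa: maps}, statement (1) contains the Schauder--Tychonoff theorem for weakly compact convex subsets of $\lo_+$, as well as Cauty's theorem for compact convex subsets of $\lzp$. Neither is used in the proof, which relies only on Kakutani's theorem in finite dimensions.

\begin{rem}
Boundedness cannot be dropped, as $f \mapsto f + 1$ on $\lzp$ shows. Nor can nonnegativity. If $(\xi_n)$ are independent standard Cauchy variables, then $a \mapsto \sum_n a_n \xi_n$ embeds $\ell^1$ isomorphically in $\lz$. The image of $\set{a \such a \geq 0, \ \sum_n a_n = 1}$ is convex, closed and bounded. The right shift on this set is continuous and affine, but has no fixed point.
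\end{rem}

\begin{rem} \label{rem: open}
On sets like that of Example \ref{exa: double}, K-continuity is a strong requirement: Lemma \ref{lem: order} below shows that it forces $F(0) \leq F(1)$ there. Statement (2) is then the more flexible one. We do not know whether a correspondence with non-empty convex values, whose graph is closed under K-convergence, always has an exact fixed point.
\end{rem}

\subsection{Proof of Theorem \ref{thm: main}}

\subsubsection{Reductions}

By (F1), we may assume that $c \dfn \sup_{f \in \C} \expec[f] < \infty$. In case (1), put $\Phi(f) \dfn \set{F(f)}$. In case (2), let $F$ be any selection of $\Phi$. Let $\C_0 \subseteq \C$ be a non-empty countable set that is stable under $F$ and under convex combinations with rational weights, and let $\C'$ be its closure. Each $f \in \C'$ is the almost sure limit of a sequence $(f_n)$ in $\C_0$, and a subsequence of $(F(f_n))$ K-converges to some $g \in \C'$.

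In case (1), $g = F(f)$, so $F$ maps $\C'$ to itself. In case (2), the convex set
\[
\Phi'(f) \dfn \set{h \in \C' \such h \geq g' \text{ for some } g' \in \Phi(f)}
\]
contains $g$. By (F2) and the Fatou property, the graph of $\Phi'$ is closed under K-convergence. Moreover, a fixed point of $\Phi'$ is exactly what statement (2) asks for.

We replace $\C$ by $\C'$, $\F$ by the $\sigma$-field generated by $\C_0$, and, in case (2), $\Phi$ by $\Phi'$. We are then looking for a fixed point of $\Phi$ in the following situation.
\begin{itemize}
\item $\F$ is generated by an increasing sequence $(\G_j)$ of finite $\sigma$-fields.
\item $\Phi$ has non-empty convex values. If $f_n \Kto f$, $g_n \in \Phi(f_n)$ and $g_n \Kto g$, then $g \in \Phi(f)$. In particular, the values of $\Phi$ are closed.
\item In case (1), $\Phi = \set{F}$. In case (2), $g \in \Phi(f)$ and $g \leq h \in \C$ imply $h \in \Phi(f)$.
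\end{itemize}

\subsubsection{A compactification}

For $m \in \Natural$, the order interval $I_m \dfn \set{h \in \lo \such 0 \leq h \leq m}$ is compact and metrisable in the weak topology of $\lo$. Define $\iota : \C \to \prod_m I_m$ by $\iota(f) \dfn (f \wedge m)_{m \in \Natural}$. Let $\hC$ be the closure of $\iota(\C)$. It is compact and metrisable, and we fix a metric $\varrho$ for it. If $u = (u_m) \in \hC$, then $u_m \leq u_{m+1}$ and $\expec[u_m] \leq c$ for all $m$. Hence
\[
b(u) \dfn \lim_{m \to \infty} u_m
\]
exists almost surely and in $\lo$. Note that $b(\iota(f)) = f$. The space $\hC$ is a space of Young measures, described through truncations, and $b$ is the barycentre. In that language the next lemma is well known \cite{Bal00}; we include the proof.

\begin{lem} \label{lem: bary}
Let $u^n \to u$ in $\hC$, and suppose that $b(u^n) \Kto f$. Then $b(u) \leq f$. If $u^n = \iota(f_n)$ with $f_n \in \C$, then $b(u) = f$. In particular, $b(\hC) \subseteq \C$.
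\end{lem}

\begin{proof}
For each $m$,
\[
\frac1k \sum_{n \leq k} u^n_m \leq m \wedge \frac1k \sum_{n \leq k} b(u^n).
\]
As $k \to \infty$, the left side converges weakly to $u_m$, and the right side converges in $\lo$ to $m \wedge f$. Hence $b(u) \leq f$.

Now let $u^n = \iota(f_n)$. Choose a subsequence with $\expec[f_{n_k} \wedge 2^k] \leq \expec[b(u)] + 1/k$. Since $\prob[f_{n_k} > 2^k] \leq c 2^{-k}$, almost surely $f_{n_k} \wedge 2^k = f_{n_k}$ for all large $k$. The arithmetic means of $(f_{n_k} \wedge 2^k)_k$ therefore converge almost surely to $f$. Fatou's lemma gives $\expec[f] \leq \expec[b(u)]$, and so $b(u) = f$. The last claim follows from (F2).
\end{proof}

For $j \in \Natural$ and $u \in \hC$, put $P_j(u) \dfn \expec[u_j \,|\, \G_j]$. As $\G_j$ is finite, $P_j$ is continuous from $\hC$ to $\lo$ with the norm topology. Moreover, by martingale convergence,
\begin{equation} \label{eq: Pj}
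P_j(u) \leq \expec[b(u) \,|\, \G_j], \qquad \lim_{j \to \infty} \norm{P_j(u) - b(u)} = 0.
\end{equation}
In particular, $b : \hC \to \lo$ is bounded and Borel measurable. For a Borel probability $\lambda$ on $\hC$, the Bochner integral $\int b \, \ud \lambda$ is thus defined. It belongs to every closed convex subset of $\C$ that contains $b(\supp \, \lambda)$.

\subsubsection{Finite-dimensional approximation}

\begin{prop} \label{prop: approx}
There are $f \in \C$ and a Borel probability $\lambda$ on $\hC$ with the following properties.
\begin{enumerate}
\item[(a)] For each $q \in \supp \, \lambda$, there is a convergent sequence $u^n \to u$ in $\hC$ such that $b(u) \in \Phi(f)$ and $b(u^n) \Kto b(q)$.
\item[(b)] $f \geq \int b \, \ud \lambda$.
\item[(c)] If $\Phi$ is single-valued, then $f = \int b \, \ud \lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $n \in \Natural$. By \eqref{eq: Pj}, for each $u \in \hC$ there is $j(u)$ such that the open set
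\[
N(u) \dfn \big\{ v \in \hC \such \varrho(u,v) < 1/n, \ \| P_{j(u)}(v) - b(u) \| < 1/n \big\}
\]
contains $u$. Choose a finite set $E_n \subseteq \hC$ such that $(N(u))_{u \in E_n}$ covers $\hC$, and a partition of unity $(\theta_u)_{u \in E_n}$ subordinate to this cover. Define the polytope $\Delta_n \dfn \conv \, b(E_n) \subseteq \C$, and the continuous map
\[
\sigma_n : \hC \to \Delta_n, \qquad \sigma_n(v) \dfn \sum_{u \in E_n} \theta_u(v) \, b(u).
\]
Let $\Gamma_n$ be the closure of $\set{(x, \iota(y)) \such x \in \Delta_n, \ y \in \Phi(x)}$ in $\Delta_n \times \hC$. Its sections $\Gamma_n(x)$ are non-empty and compact. By (F2), Lemma \ref{lem: bary} and the closedness of the graph of $\Phi$,
\begin{equation} \label{eq: Gamma}
b(v) \in \Phi(x) \quad \text{for all } (x,v) \in \Gamma_n.
\end{equation}

The correspondence $x \mapsto \conv \, \sigma_n(\Gamma_n(x))$ on $\Delta_n$ has non-empty convex values and, by Carath\'eodory's theorem, a closed graph. Kakutani's theorem gives a fixed point $x_n$. Expanding $\sigma_n$, we can write $x_n$ as a finite convex combination
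\[
x_n = \sum_{\alpha \in A_n} w_\alpha \, b(u^\alpha), \qquad w_\alpha > 0, \quad u^\alpha \in E_n,
\]
where each $\alpha \in A_n$ comes with $v^\alpha \in \Gamma_n(x_n)$ and $j_\alpha \in \Natural$ such that
\begin{equation} \label{eq: close}
\varrho(u^\alpha, v^\alpha) < 1/n, \qquad \norm{P_{j_\alpha}(v^\alpha) - b(u^\alpha)} < 1/n.
\end{equation}
Let $\lambda_n$ be the probability on $\hC$ that puts mass $w_\alpha$ at $\iota(b(u^\alpha))$, for $\alpha \in A_n$. Passing to a subsequence, assume that $\lambda_n$ converges weakly to $\lambda$, that $\iota(x_n) \to p$, and that $x_n \Kto f$. By Lemma \ref{lem: bary}, $f = b(p)$.

(a) Let $q \in \supp \, \lambda$. By weak convergence, there are $\alpha_n \in A_n$ with $\iota(b(u^{\alpha_n})) \to q$. Along a subsequence, $(u^{\alpha_n})$ converges to some $u \in \hC$ and, by Lemma \ref{lem: bary}, $b(u^{\alpha_n}) \Kto b(q)$. By \eqref{eq: close}, also $v^{\alpha_n} \to u$. The definition of $\Gamma_n$ provides $x'_n \in \Delta_n$ and $y_n \in \Phi(x'_n)$ with $\norm{x'_n - x_n} \leq 2^{-n}$ and $\varrho(\iota(y_n), v^{\alpha_n}) \leq 1/n$. Then $x'_n - x_n \to 0$ almost surely, so $x'_n \Kto f$. Also $\iota(y_n) \to u$, so $y_n \Kto b(u)$ along a further subsequence. Hence $b(u) \in \Phi(f)$.

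(b) By concavity, $x_n \wedge m \geq \sum_\alpha w_\alpha (b(u^\alpha) \wedge m)$. For a bounded $\xi \in \lzp$, this gives $\expec[\xi (x_n \wedge m)] \geq \int \expec[\xi q_m] \, \lambda_n(\ud q)$, and the integrand is continuous in $q$. Letting first $n \to \infty$ and then $m \to \infty$, we obtain $\expec[\xi f] \geq \int \expec[\xi b(q)] \, \lambda(\ud q)$.

(c) Let $\Phi = \set{F}$. We have to show that the large values of the $b(u^\alpha)$ do not spread out, upon averaging, into additional mass. Define
\[
M_n \dfn \sup_{j \in \Natural} \expec[F(x_n) \,|\, \G_j].
\]
Doob's maximal inequality gives $\prob[M_n > \ell] \leq c/\ell$ for all $\ell \in \Natural$. By \eqref{eq: Gamma}, $b(v^\alpha) = F(x_n)$ for every $\alpha \in A_n$. Hence $P_{j_\alpha}(v^\alpha) \leq M_n$ for every $\alpha \in A_n$, by \eqref{eq: Pj}. On the event $\set{M_n \leq \ell}$, which does not depend on $\alpha$, we therefore have
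\[
b(u^\alpha) \leq b(u^\alpha) \wedge \ell + \big| b(u^\alpha) - P_{j_\alpha}(v^\alpha) \big|.
\]
Average over $\alpha$ on this event, and use $x_n \wedge m \leq m$ on its complement. With \eqref{eq: close}, we get
\[
\expec[x_n \wedge m] \leq \int \expec[q_\ell] \, \lambda_n(\ud q) + \frac1n + \frac{m c}{\ell}.
\]
Letting $n$, $\ell$ and $m$ tend to infinity, in this order, gives $\expec[f] \leq \int \expec[b(q)] \, \lambda(\ud q)$. Together with (b), this proves (c).
\end{proof}

\subsubsection{Proof of statement (2)}

Take $f$ and $\lambda$ from Proposition \ref{prop: approx}. By (a) and Lemma \ref{lem: bary}, for each $q \in \supp \, \lambda$ the element $b(q) \in \C$ dominates an element of $\Phi(f)$. It thus belongs to $\Phi(f)$. As $\Phi(f)$ is convex and closed, $\int b \, \ud \lambda \in \Phi(f)$. By (b), $f \in \Phi(f)$.

\subsubsection{Proof of statement (1)}

The same argument gives $F(f) \leq f$. This inequality cannot be iterated, because $F$ need not preserve the almost sure order. We therefore pass to a finer order, modelled on the specialisation order of a non-Hausdorff space. For $g, h \in \C$, write
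\[
g \preceq h \quad \text{if} \quad T(g) \leq T(h) \text{ for every K-continuous } T : \C \to \C.
\]
This relation is reflexive and transitive.

\begin{lem} \label{lem: order}
The relation $\preceq$ has the following properties.
\begin{enumerate}
\item[(i)] If $g \preceq h$, then $g \leq h$, and $T(g) \preceq T(h)$ for every K-continuous $T : \C \to \C$.
\item[(ii)] For each $g \in \C$, the set $\set{h \in \C \such g \preceq h}$ is convex and closed.
\item[(iii)] If $u^n \to u$ in $\hC$ and $b(u^n) \Kto h$, then $b(u) \preceq h$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (i) holds because the K-continuous maps contain the identity and are stable under composition.

For (ii), let $g \preceq h$, $g \preceq h'$ and $t \in [0,1]$. The maps $x \mapsto (1-t) x + t g$ and $x \mapsto (1-t) h + t x$ are K-continuous. By (i),
\[
g \preceq (1-t) h + t g \preceq (1-t) h + t h',
\]
which proves convexity. Next, let $g \preceq h_n$ and $h_n \to h$, and let $T$ be K-continuous. Along a subsequence, $h_n \to h$ almost surely and $T(h_n) \Kto T(h)$. Hence $T(g) \leq T(h)$.

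For (iii), fix a K-continuous $T$. By (F2) and Lemma \ref{lem: bary}, for any sequence $(g_k)$ in $\C$,
\begin{equation} \label{eq: lift}
\iota(g_k) \to u' \text{ and } \iota(T(g_k)) \to v' \quad \Longrightarrow \quad b(v') = T(b(u')).
\end{equation}
For each $n$, choose a sequence $(g_{n,k})_k$ in $\C$ such that $\iota(g_{n,k}) \to u^n$, and such that $\iota(T(g_{n,k}))$ converges to some $v^n \in \hC$. By \eqref{eq: lift}, $b(v^n) = T(b(u^n))$. Passing to a subsequence in $n$, we may assume that $v^n \to v$ and $b(v^n) \Kto T(h)$. Lemma \ref{lem: bary} then gives $b(v) \leq T(h)$. Since $\hC$ is metrisable, there are indices $k_n$ with $\iota(g_{n,k_n}) \to u$ and $\iota(T(g_{n,k_n})) \to v$. A second use of \eqref{eq: lift} shows that $b(v) = T(b(u))$. Thus $T(b(u)) \leq T(h)$.
\end{proof}

Take $f$ and $\lambda$ from Proposition \ref{prop: approx}. By (a) and (iii), $F(f) \preceq b(q)$ for every $q \in \supp \, \lambda$. By (c) and (ii),
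\[
F(f) \preceq \int b \, \ud \lambda = f.
\]
Put $f_0 \dfn f$ and $f_{k+1} \dfn F(f_k)$. By (i) and induction, $f_{k+1} \preceq f_k$ for all $k$, and hence $0 \leq f_{k+1} \leq f_k$. The sequence $(f_k)$ therefore converges almost surely to some $f_\infty \in \C$. Both $(f_k)$ and $(F(f_k))$ K-converge to $f_\infty$, so $F(f_\infty) = f_\infty$. This completes the proof of Theorem \ref{thm: main}. \qed

\end{document}
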